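\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Five cubes and six cubes]{Fuglede's conjecture in $\R^3$ holds for five unit cubes and fails for six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least number of unit cubes in a counterexample to Fuglede's conjecture in $\R^3$. A union of at most five non-overlapping unit cubes, in arbitrary positions and orientations, is spectral if and only if it tiles by translations, and we describe all such unions. On the other hand, an explicit union of three $2\times1\times1$ bricks is spectral and does not tile. For cubes of the integer grid, the least number is six in every dimension $d\ge3$.
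\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $e(t)=e^{2\pi it}$. A bounded set $\Omega\subset\R^d$ of positive measure is \textbf{spectral} if $L^2(\Omega)$ has an orthogonal basis $\{e(\lambda\cdot x)\}_{\lambda\in\Lambda}$, and $\Lambda$ is then a \textbf{spectrum}. It is a \textbf{tile} if its translates by some \textbf{tiling set} $T$ partition $\R^d$ up to measure zero.

Fuglede \cite{Fu} conjectured that these two properties coincide. Tao \cite{Tao} found the first counterexample, and both implications are now known to fail for $d\ge3$ \cite{KM,KM2,FMM} and for $d=2$ \cite{Zhang}. These counterexamples are obtained by repeating a pattern from a finite group many times. For instance, the spectral non-tile of \cite{Zhang} consists of $564{,}540$ unit squares. For sets with few pieces the conjecture has fared better. It holds for two and for three intervals \cite{La,Shi}, and Lev and Matolcsi proved it for convex bodies with the help of the following \textbf{weak tiling} condition, which tiles satisfy trivially.

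\begin{theorem}[\cite{LM}]\label{LM}
If $\Omega$ is spectral, there is a positive, locally finite measure $\nu$ with $\nu(\{0\})=1$ and $\one_\Omega*\nu=1$ a.e.
\end{theorem}

For unions of unit cubes, Kolountzakis and Matolcsi \cite{KM} showed that a spectral union of at most five cubes of the integer grid is a tile. Grid tiles of prime size are studied in \cite{Sz,Zhou}. Chen, Fan, Kolountzakis and Lai \cite{CFKL} dropped the grid assumption and proved the conjecture for two parallel cubes in $\R^d$ and for any three unit squares in $\R^2$. They asked for the least number of cubes at which it fails.

\subsection{Main results}
We answer this question in $\R^3$.

\begin{theorem}\label{five}
Let $d\le3$, and let $\Omega\subset\R^d$ be a union of at most five non-overlapping unit cubes, in arbitrary positions and orientations. Then $\Omega$ is spectral if and only if it is a tile.
\end{theorem}

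\begin{theorem}\label{six}
Let
\[
A=\{(0,0,9),\,(1,0,9),\,(9,0,0),\,(9,1,0),\,(0,9,0),\,(0,9,1)\}.
\]
Then $A+[0,1)^3$ is spectral and is not a tile.
\end{theorem}

In particular, the theorem of Lev and Matolcsi on one convex body does not extend to three congruent boxes. Theorem \ref{five} follows from two explicit classifications.

\medskip\noindent\textbf{(i) Parallel cubes.}
Let $Q=[0,1)^d$ and $A=\{0=a_0,a_1,\dots,a_{n-1}\}\subset\R^d$. Let $G=\Z^{n-1}$, with standard basis $s_1,\dots,s_{n-1}$, and put $S=\{0,s_1,\dots,s_{n-1}\}$. Define the homomorphism
\[
\pi=(\pi_1,\dots,\pi_d):G\to\R^d,\qquad \pi(s_j)=a_j .
\]
A subgroup $H\le G$ is \emph{reduced} if, for each $i$, either $\pi_i(H)=\{0\}$ or $\pi_i(H)\not\subset\Z$. Given $K\le G$, replace $K$ by $K\cap\ker\pi_i$ for as long as some $i$ satisfies $\{0\}\ne\pi_i(K)\subset\Z$. The process ends at a reduced subgroup $K^\circ$. It contains every reduced subgroup of $K$, so it does not depend on the choices made. For $n=4$ we put
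\[
\ell_1(g)=g_2+g_3,\qquad \ell_2(g)=g_1+g_3,\qquad \ell_3(g)=g_1+g_2 .
\]
We call $A$ \textbf{admissible} in the following two cases.
\begin{itemize}
\item $n\in\{2,3,5\}$, and some homomorphism $G\to\Z/n\Z$ is bijective on $S$ and vanishes on $G^\circ$.
\item $n=4$ and, after permuting $a_1,a_2,a_3$, the form $\ell_1$ is even on $G^\circ$ and $\ell_2$ is even on $(\ker\ell_1)^\circ$.
\end{itemize}

\begin{theorem}\label{parallel}
Let $\Omega=A+Q$ be a union of $n$ non-overlapping cubes, $2\le n\le5$. Suppose that $d\le3$, or that $A\subset\R^2\times\Z^{d-2}$. The following are equivalent:
\begin{enumerate}
\item $\Omega$ is a tile;
\item $\Omega$ is spectral;
\item $A$ is admissible.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{grid}
For every $d\ge3$, the least size of a set $A\subset\Z^d$ such that $A+Q$ violates Fuglede's conjecture is six.
\end{corollary}

\noindent\textbf{(ii) Non-parallel cubes.}
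In $\R^3$, unlike in the plane, a tile may contain non-parallel cubes. With at most five cubes this happens in just one way.

\begin{theorem}\label{rotated}
Let $\Omega\subset\R^3$ be a union of at most five non-overlapping unit cubes, not all parallel. The following are equivalent:
\begin{enumerate}
\item $\Omega$ is a tile;
\item $\Omega$ is spectral;
\item after a rigid motion, every cube has a vertical axis and $\Omega=D\cup D'$, where $D$ consists of two parallel cubes centered at integer heights $0,h$, and $D'$ of two parallel cubes centered at integer heights $b,b+h'$, and
\begin{enumerate}
\item some $\theta\in\R$ satisfies $\theta h,\theta h'\in\Z$ and $\theta b\in\frac12+\Z$;
\item $D$ and $D'$ tile with a common lattice $\Gamma\subset\R^2\times\Z$.
\end{enumerate}
\end{enumerate}
In this case the two orientations differ by a rotation through $30^\circ$.
\end{theorem}

\begin{remark}
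For cubes in arbitrary positions in $\R^d$, $d\ge4$, we obtain only the upper bound six. Our proof uses Lemma \ref{twin}, which produces two cubes with a common facet, and such a statement is false in high dimensions \cite{LS}. We also do not determine the least number of cubes in a planar counterexample, or in a non-spectral tile of $\R^3$. Both are at least six.
\end{remark}

In Section \ref{S2} we use weak tilings to reduce Theorem \ref{parallel} to two non-integer coordinates. Section \ref{S3} constructs tilings and spectra for admissible sets. Sections \ref{S4} and \ref{S5} show that spectral sets and tiles are admissible. Section \ref{S6} proves Theorems \ref{rotated} and \ref{five}, and Section \ref{S7} proves Theorem \ref{six}.

\section{Transversals and weak tilings by the unit cube}\label{S2}

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$. Let $\LL$ be the zero set of $\widehat{\one_Q}$, which consists of the vectors having a coordinate in $\Z\setminus\{0\}$. A \emph{transversal} is a product $\Sigma_1\times\dots\times\Sigma_d$ of bounded Borel sets, each meeting every coset of $\Z$ exactly once. A finite set lies in a transversal if and only if none of its differences lies in $\LL$. All measures in this section are positive and locally finite. The first lemma is a form of the classical device of sliding columns of cubes.

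\begin{lemma}\label{trans}
If $\one_Q*\rho=c$ a.e., then $\rho(\Sigma)=c$ for every transversal $\Sigma$.
\end{lemma}

\begin{proof}
The function $\rho(x-Q)$ is continuous along sequences that decrease in every coordinate, so it equals $c$ everywhere. A measure on $\R$ that gives mass $c$ to every interval $(t-1,t]$ is $1$-periodic, so it gives mass $c$ to every transversal. Apply this to one coordinate at a time.
\end{proof}

This contains the weak Keller theorem \cite[Theorem 1.2]{CFKL}:
\begin{equation}\label{keller}
\one_Q*\rho=1\text{ a.e.},\quad\rho(\{p\})=1\quad\Longrightarrow\quad \supp\rho\subset\{p\}\cup(p+\LL).
\end{equation}

We record two planar facts. First, take a transversal through $y\in\R^2$, and replace $y_i$ by $y_i+1$ in one or both factors. The alternating sum of the four masses is zero, which gives
\begin{equation}\label{four}
\rho(\{y\})\le\rho(\{y+e_1\})+\rho(\{y+e_2\}).
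\end{equation}
Second, by \eqref{keller} any two points of a tiling set of the unit square are congruent modulo $1$ in some coordinate. Hence \emph{one coordinate is constant modulo $1$ on the whole tiling set}, and the tiling consists of parallel rows.

The next lemma extends to weak tilings the known structure of cube tilings of $\R^3$ without layers (see \cite{Ki}).

\begin{lemma}\label{pin}
Let $\one_Q*\rho=1$ a.e.\ in $\R^3$. Let $P$ be a non-empty set of unit atoms of $\rho$ on which no coordinate is constant modulo $1$. Then there are $p^1,p^2,p^3\in P$ and a unit atom $c$ of $\rho$ such that
\begin{enumerate}
\item $p^i-c$ has exactly one non-integer coordinate, the $i$-th;
\item $x-c$ has at most one non-integer coordinate for every $x\in\supp\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that two points \emph{agree} in a coordinate if they are congruent there modulo $1$. By \eqref{keller}, every point of $\supp\rho$ agrees somewhere with every point of $P$. If each pair in $P$ agreed in two coordinates, all points of $P$ would agree in the same two. So some $p^1,p^2\in P$ agree in just one coordinate, say the third. Take $p^3\in P$ that does not agree with them there. It must agree with one of them in the first coordinate and with the other in the second. After relabeling and translating,
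\[
p^i\equiv\alpha_ie_i\pmod{\Z^3},\qquad \alpha_i\notin\Z .
\]
A point of $\supp\rho$ agrees somewhere with each $p^i$. So it has at most one non-integer coordinate, or it is congruent to $\alpha=(\alpha_1,\alpha_2,\alpha_3)$.

Put $c=(p^3_1,p^1_2,p^2_3)\in\Z^3$, and choose a transversal $\Sigma\ni c$ with $p^1_1\in\Sigma_1$. Suppose $x\ne c$ lies in $\Sigma\cap\supp\rho$. If its only non-integer coordinate is the first, second or third, let $p$ be $p^2$, $p^3$ or $p^1$, respectively. If $x\equiv\alpha$, let $p=p^1$. In each case $x-p$ has one zero coordinate and two non-integer ones, contrary to \eqref{keller}. Hence $\rho(\{c\})=\rho(\Sigma)=1$. Now \eqref{keller} at $c$ excludes the points congruent to $\alpha$.
\end{proof}

\begin{proposition}\label{root}
If $d=3$, $n\le5$, and $A+Q$ is spectral or a tile, then $\pi_i(G)\subset\Z$ for some $i$.
\end{proposition}

\begin{proof}
Suppose not. Take $\nu$ as in Theorem \ref{LM}, and apply Lemma \ref{pin} to $\rho=\delta_A*\nu$ and $P=A$, where $\delta_A$ is the counting measure of $A$.

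Let $t\in\supp\nu$. If $t_1\notin\Z$, then (2) for $p^2+t$ gives $t_3\in\Z$, while (2) for $p^3+t$ gives $t_3\notin\Z$. So $t_1\in\Z$, and by symmetry $\supp\nu\subset\Z^3$.

Since $n\le5$, some $p^i$, say $p^1$, is the only point of $A$ in its coset of $\Z^3$. Thus $\rho(\{p^1+t\})=\nu(\{t\})$ for $t\in\Z^3$. In a transversal through $p^1+t$, replace the first coordinate of this point by that number plus one. By (2) and Lemma \ref{trans}, $\nu(\{t\})=\nu(\{t+e_1\})$. Hence $p^2+\Z e_1\subset\supp\rho$. One of these points has the same first coordinate as $p^3$, and this contradicts \eqref{keller} at $p^3$.
\end{proof}

\section{Tilings and spectra of admissible sets}\label{S3}

We use the standard fact that a periodic orthogonal set $\Lambda$ of density $|\Omega|$ is a spectrum. Indeed, Bessel's inequality for $e(\xi\cdot x)$ is then an equality on average over $\xi$, hence for a.e.\ $\xi$.

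\begin{proposition}\label{suff}
If $A\subset\R^d$ is admissible, then $A+Q$ is both a tile and spectral.
\end{proposition}

\begin{proof}
Number the coordinates so that the passage from $G$ to $G^\circ$ uses $1,\dots,k$ in this order. If $n=4$, put $K=\ker\ell_1$. Then $K^\circ=(K\cap G^\circ)^\circ$ is reached from $K\cap G^\circ$ by further coordinates $k+1,\dots,k'$.

There is a lower triangular matrix $M$ with unit diagonal such that
\[
M\pi(G)\subset\Z^k\times\R^{d-k},\qquad M\pi(K)\subset\Z^{k'}\times\R^{d-k'}\quad(\text{if }n=4).
\]
To find row $i\le k$, note that $\pi_i$ is integer-valued on the direct summand $N=\bigcap_{j<i}\ker\pi_j$ of $G$. So it agrees on $N$ with a homomorphism $\phi:G\to\Z$. The preceding coordinates of $M\pi$ embed $G/N$ in $\Z^{i-1}$, so $\phi-\pi_i$ is a real linear combination of them. We take $\phi$ as the $i$-th coordinate of $M\pi$. For $k<i\le k'$, argue in the same way with $K$.

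It suffices to treat $MA+Q'$, where $Q'=MQ$. For each $m$, the translates of $Q'$ by $\{0\}\times\Z^{d-m}$ tile a cylinder $Q'_m\times\R^{d-m}$. Consequently
\begin{equation}\label{zeros}
\widehat{\one_{Q'}}=0\quad\text{on }\R^m\times(\Z^{d-m}\setminus\{0\}).
\end{equation}
Write $b_j=Ma_j$, and let $\{x\}$ denote the fractional part of a real number $x$.

Let $n$ be prime. Characters of a subgroup of $\Z^k$ extend to $\Z^k$. So admissibility gives $\xi\in\R^k\times\{0\}$ such that the numbers $\xi\cdot b_j$ run through $\frac1n\Z/\Z$. Put
\[
T=\{t\in\Z^d:\{\xi\cdot t\}<1/n\},\qquad\Lambda=\{0,\xi,\dots,(n-1)\xi\}+\Z^d .
\]
The set $T+Q'$ is a cylinder, on which $b_j$ acts only through its first $k$ coordinates. These are integers, so the sets $T+Q'+b_j$ partition $\R^d$. The differences of $\Lambda$ in $\Z^d\setminus\{0\}$ are covered by \eqref{zeros}. The other differences are $r\xi+z$ with $0<|r|<n$ and $z\in\Z^d$. If $z\notin\Z^k\times\{0\}$, then \eqref{zeros} applies. Otherwise $\sum_je((r\xi+z)\cdot b_j)=0$. So $\Lambda$ is a spectrum.

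Let $n=4$. Now there are $\xi\in\R^k\times\{0\}$ and $\eta\in\R^{k'}\times\{0\}$ such that, modulo $1$,
\[
\xi\cdot b_1\equiv0,\qquad \xi\cdot b_2\equiv\xi\cdot b_3\equiv\eta\cdot b_1\equiv\eta\cdot(b_3-b_2)\equiv\tfrac12 .
\]
Put $T_0=\{t\in\Z^d:\{\xi\cdot t\}<\frac12\}$ and $T=\{t\in T_0:\{\eta\cdot t\}<\frac12\}$. As before, the translates of $T+Q'$ by $0$ and $b_1$ partition $T_0+Q'$. Its translates by $b_2$ and $b_3$ partition $T_0+Q'+b_2$, which is the complement of $T_0+Q'$. So $T$ is a tiling set.

Finally, let $\Lambda=\{0,\xi\}+\{0,\eta\}+\Z^d$. For a difference involving $\eta$, either \eqref{zeros} applies with $m=k'$, or the terms of $b_0,b_1$ cancel and those of $b_2,b_3$ cancel. The other differences are treated as in the prime case. So $\Lambda$ is a spectrum.
\end{proof}

We now prepare the converse. If $A$ is not admissible, then $G^\circ$ or some $(\ker\ell_j)^\circ$ is, after relabeling, a non-zero reduced subgroup $H$ of one of the following kinds.
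\begin{itemize}
\item[(O1)] $n$ is prime, and no element of $Z$ is trivial on $H$. Here $Z$ is the set of characters of $G$ that map $S$ bijectively onto the $n$-th roots of unity.
\item[(O2)] $n=4$, and each of $\ell_1,\ell_2,\ell_3$ takes an odd value on $H$.
\item[(O3)] $n=4$, $H$ is a direct summand of $\ker\ell_1$, and $\ell_2$ takes an odd value on $H$.
\end{itemize}
We call such an $H$ an \emph{obstruction}, and put $J=\{i:\pi_i(H)\ne\{0\}\}$. Under the hypotheses of Theorem \ref{parallel}, if $\Omega$ is spectral or a tile, then $|J|\le2$ by Proposition \ref{root}.

The sum $\ell_1+\ell_2+\ell_3$ is even. So in case (O2), $(\ell_1,\ell_2,\ell_3)\bmod2$ takes all four possible values on $H$. Moreover,
\begin{equation}\label{special}
\text{for each $j$, some $h\in H$ has $\ell_j(h)=0$ and $\ell_k(h)$ odd for $k\ne j$.}
\end{equation}
Indeed, take $h=\ell_j(h'')h'-\ell_j(h')h''$, where $\ell_j(h'')$ is odd and $\ell_j$ is the only one of the three forms that is even at $h'$.

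\section{Spectral unions of parallel cubes}\label{S4}

The first lemma uses an argument of Kolountzakis \cite{Ko}.

\begin{lemma}\label{count}
Let $\Lambda$ be a spectrum of a set of measure $n$ that contains a translate of $Q$. If every transversal contains at most $n$ points of $\Lambda$, then every transversal contains exactly $n$.
\end{lemma}

\begin{proof}
Let $f=|\widehat{\one_Q}|^2$. Parseval's identity for exponentials restricted to the cube gives $f*\delta_\Lambda=n$. Since $\int f=1$, we get $f*(n-\one_Q*\delta_\Lambda)=0$. The second factor is non-negative and $f>0$ a.e., so $\one_Q*\delta_\Lambda=n$ a.e. Now apply Lemma \ref{trans}.
\end{proof}

\begin{lemma}\label{twin}
Let $V(y)$, $y\in\R^2$, be subspaces of $\C^n$ such that $\C^n$ is the orthogonal direct sum of the $V(y)$, $y\in\Sigma$, for every transversal $\Sigma$. Suppose that some $V(y)$ has dimension $1$, or that $n=4$ and every non-zero $V(y)$ has dimension $2$. Then $0\ne V(y)\subset V(y+e_i)$ for some $y$ and $i$.
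\end{lemma}

\begin{proof}
Let $P(y)$ be the orthogonal projection onto $V(y)$. Take a transversal through $y=(s,t)$. Replacing $s$ by $s+1$, or $t$ by $t+1$, gives
\begin{align*}
P(y)-P(y+e_1)&=\sum_{t'\in\Sigma_2\setminus\{t\}}\bigl(P(s+1,t')-P(s,t')\bigr),\\
P(y)-P(y+e_2)&=\sum_{s'\in\Sigma_1\setminus\{s\}}\bigl(P(s',t+1)-P(s',t)\bigr).
\end{align*}
A point from the first sum and a point from the second are incongruent in both coordinates, so they lie in a common transversal. Hence
\begin{equation}\label{product}
\bigl(P(y)-P(y+e_1)\bigr)\bigl(P(y)-P(y+e_2)\bigr)=0 .
\end{equation}

Suppose $V(y)$ is spanned by a unit vector $v$. If $w=v-P(y+e_i)v$ is non-zero, then $v$ lies in the range of $P(y)-P(y+e_i)$, because this operator maps $w$ to $\|w\|^2v$. The two ranges are orthogonal by \eqref{product}, so $w=0$ for some $i$.

In the other case, every transversal contains exactly two points with $V\ne0$, and their subspaces are orthogonal complements. Take $y$ with $V(y)\ne0$. By \eqref{product} we may assume $V(y+e_1)\neq0$. Let $y'$ be the second point in a transversal through $y$.

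If $y'_1\ne y_1$, then $y'$ and $y+e_1$ lie in a common transversal, so $V(y+e_1)=V(y')^\perp=V(y)$. We may therefore assume that $y_1'=y_1$ for every transversal through $y$. Replace $y_2'$ by $y_2'+1$ in the transversal. The new second point cannot belong to the old transversal, so it is $y'+e_2$. Thus $V(y'+e_2)=V(y)^\perp=V(y')$.
\end{proof}

\begin{proposition}\label{nospec}
If there is an obstruction with $|J|\le2$, then $A+Q$ is not spectral.
\end{proposition}

\begin{proof}
Suppose $\Lambda$ is a spectrum. Identify a character of $G$ with the vector in $\C^n$ of its values on $S$, and let $v_\lambda(g)=e(\lambda\cdot\pi(g))$. The vectors $v_\lambda$, for the points $\lambda\in\Lambda$ in a transversal, are orthogonal. By Lemma \ref{count} there are $n$ of them, so they form a complex Hadamard matrix. For $y\in\R^J$ let
\[
V(y)=\operatorname{span}\{v_\lambda:\lambda\in\Lambda,\ (\lambda_i)_{i\in J}=y,\ \lambda_i\in[0,1)\text{ for }i\notin J\}.
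\]
Over every transversal of $\R^J$, these subspaces decompose $\C^n$ orthogonally. The spanning vectors of $V(y)$ all restrict to the same character of $H$, namely
\[
\psi_y(h)=e\Bigl(\sum_{i\in J}y_i\pi_i(h)\Bigr).
\]

We claim that $\dim V(y)\le1$ in cases (O1) and (O2), that $\dim V(y)\le2$ in case (O3), and that \emph{every} character lying in $V(y)$ restricts to $\psi_y$. Suppose $v$ and $vz$ are two distinct spanning vectors. Then $z$ is trivial on $H$, and $\sum_{s\in S}z(s)=0$.

Every complex Hadamard matrix of order $2$, $3$ or $5$ is obtained from the Fourier matrix by permuting and rescaling rows and columns. For order $5$ this is Haagerup's theorem \cite{Ha}. So in case (O1) we get $z\in Z$, a contradiction.

Four unimodular numbers with sum zero form two antipodal pairs. So for $n=4$ there is $j$ such that
\[
z=(-1)^{\ell_k}w^{\ell_j}\quad\text{for some }|w|=1,
\]
where either index $k\ne j$ may be used. In case (O2) this contradicts \eqref{special}.

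In case (O3) it forces $j\ne1$. Then $z=(-1)^{\ell_1}w^{\ell_j}$, and $w$ has odd order because $z$ is trivial on $H$. The product of two such characters is not of this form, so $\dim V(y)=2$. A character in $V(y)$ has the form $v(\alpha+\beta z)$ with $|\alpha+\beta z|=1$ on $S$. If $w\ne1$, then $z$ takes four values on $S$, so $\alpha\beta=0$. If $w=1$, then $\alpha+\beta z$ is a character $u^{\ell_1}$, which is trivial on $H$. This proves the claim.

Since $\dim V(y)<n$, the set $J$ is non-empty. There are now $y$ and $i\in J$ with $0\ne V(y)\subset V(y+e_i)$. For $|J|=2$ this is Lemma \ref{twin}. For $|J|=1$ it follows by replacing $y$ by $y+1$ in a transversal. By the claim, $\psi_y=\psi_{y+e_i}$. So $\pi_i(H)\subset\Z$, although $H$ is reduced and $i\in J$.
\end{proof}

\section{Tilings by unions of parallel cubes}\label{S5}

The goal of this section is the following counterpart of Proposition \ref{nospec}. Together with Propositions \ref{root}, \ref{suff} and \ref{nospec}, it proves Theorem \ref{parallel}.

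\begin{proposition}\label{notile}
If there is an obstruction with $|J|\le2$, then $A+Q$ is not a tile.
\end{proposition}

\subsection{Tilings of $G$ by $S$}
Call $U\subset G$ a \emph{complement} if $\one_U*\delta_S=1$. The next lemma goes back to Szegedy \cite{Sz}.

\begin{lemma}\label{prime}
If $n$ is prime and $U$ is a complement, then $\one_U-\frac1n$ is a linear combination of elements of $Z$.
\end{lemma}

\begin{proof}
Modulo $n$, we have $\sum_{s\in S}\one_U(g-ns)\equiv(\one_U*\delta_S^{*n})(g)\equiv0$. So the $n$ terms on the left are equal, and $U$ is $nG$-periodic. Expand $\one_U$ in characters of $G/nG$. Each non-trivial character that occurs has sum zero on $S$, and so belongs to $Z$.
\end{proof}

For $n=4$, a \emph{$j$-layer} is a set $\{g:\ell_j(g)=m,\ \ell_k(g)\equiv\varepsilon\bmod 2\}$ with $k\ne j$. It is one of the two checkerboards in the plane $\ell_j=m$. If $r$ is odd and $g-rS$ meets this plane, then it meets each of the two checkerboards exactly once.

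\begin{lemma}\label{tetra}
Let $n=4$, and let $U$ be a complement.
\begin{enumerate}
\item Some $\ell_j$ has constant parity on $U$. For each such $j$, the set $U$ consists of one $j$-layer from every plane of that parity. In particular, $\one_U*\delta_{rS}=1$ for odd $r$.
\item If $U'\ne U$ is a complement, then $U\setminus U'$ contains a layer.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\one_U*\delta_{-S}\le1$, and convolution with $\delta_S$ shows that equality holds. The map $\ell=(\ell_1,\ell_2,\ell_3)$ identifies $G$ with the vectors of $\Z^3$ of even sum. Each integer translate of $\{0,1\}^3$ meets $\ell(G)$ in a translate of $\ell(S)$ or of $-\ell(S)$. So $\frac12\ell(U)$ is a tiling set of the unit cube. No two of its points are incongruent modulo $1$ in exactly one coordinate. By Lemma \ref{pin}, some $\ell_j$ has constant parity on $U$.

Say $j=1$. For $g$ in a plane of that parity, $U$ contains exactly one of $g,g-s_1$, and exactly one of $g,g+s_2-s_3$. So $U$ meets the plane in a layer.

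(2) Let $\ell_k$ have constant parity on $U'$. If it also has constant parity on $U$, take a $k$-layer of $U$ that is not contained in $U'$. Otherwise $U$ consists of $j$-layers with $j\neq k$. On one of them, the parity of $\ell_k$ is opposite to its parity on $U'$.
\end{proof}

\subsection{Planar sections of a tiling}
Suppose that $T$ is a tiling set of $A+Q$, and that $H$ is an obstruction with $|J|\le2$. We may append to $a_1,\dots,a_{n-1}$ a new coordinate whose values, together with $1$, are rationally independent. The new set tiles with $T\times\Z$, and $J$ gains one element. So we may assume $J=\{1,2\}$. Put $\bar\pi=(\pi_1,\pi_2)$, and define the proper subgroups
\[
H_i=\{h\in H:\pi_i(h)\in\Z\},\qquad i=1,2 .
\]
By Lemma \ref{trans}, the tiling is an exact partition. For $g\in G$ and $y\in\R^2$ let
\[
X_g=\{y\in\R^2:(y,0)+\pi(g)\in T+Q\},\qquad U_y=\{g\in G:y\in X_g\}.
\]
Each $U_y$ is a complement. Each $X_g$ is a disjoint union of half-open unit squares, and the squares of the sets $X_{g-s}$, $s\in S$, tile the plane. Moreover,
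\begin{equation}\label{shift}
X_{g+h}=X_g-\bar\pi(h),\qquad h\in H,
\end{equation}
square by square.

The pointwise limit $U_y^i=\lim_{t\downarrow0}U_{y-te_i}$ is again a complement. We say that $X_g$ has an \emph{$i$-jump} at $y$ if $g$ lies in exactly one of $U_y$ and $U_y^i$. In that case some square of $X_g$ has $i$-th coordinate congruent to $y_i$ modulo $1$. A set $X_g$ without $i$-jumps is invariant under $\R e_i$.

\subsection{Case (O1)}
By Lemma \ref{prime}, the mean of $\one_{U_y}$ over $H$ is $1/n$. By \eqref{shift}, $X_0$ is neither empty nor the whole plane.

There is $i$ such that $X_0$ has $i$-jumps, all with the same value of $y_i$ modulo $1$. Indeed, the squares of $X_0$ belong to a tiling in which one coordinate, say the second, is constant modulo $1$. If there are $2$-jumps, take $i=2$. Otherwise take $i=1$: all jumps are then seen on a single horizontal line, which the tiling partitions into unit intervals.

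Let $y$ be such a jump. By \eqref{shift}, the restriction of $\one_{U_y}-\one_{U_y^i}$ to $H$ is non-zero and supported on $H_i$. It is therefore unchanged on multiplication by the non-trivial character $\chi(h)=e(\pi_i(h))$. By Lemma \ref{prime}, the set $Z|_H$ of restrictions contains a coset of $\langle\chi\rangle$, and $\chi$ has order $n$. For $n=2,3$ this is impossible, since $|Z|=n-1$.

Let $n=5$. Written additively, $Z$ consists of the $24$ orderings of $\mathbb F_5$, taken modulo constants. They lie in the three-dimensional space
\[
E=\Bigl\{x\in\mathbb F_5^5:\sum x_j=0\Bigr\}\Big/\langle(1,1,1,1,1)\rangle .
\]
They are isotropic for the non-degenerate form $\sum x_j^2$ on $E$, so they represent the six points of a conic in the projective plane of $E$.

Let $N\subset E$ be the kernel of restriction to $H$. By (O1), $N\cap Z=\varnothing$. The image of $Z$ in $E/N$ contains an affine line that avoids $0$, so $\dim N\le1$. If $N=0$, then five points of the conic are collinear, which is impossible. If $\dim N=1$, then projection from a point off the conic sends the six points to at least five points. At least four tangents then pass through that point. In odd characteristic at most two do, so this is a contradiction.

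\subsection{Case (O3)}
We begin with an observation that also serves in case (O2).

\begin{lemma}\label{indep}
A finite set $R\subset H$ with no non-zero difference in $H_1\cup H_2$ is contained in a complement.
\end{lemma}

\begin{proof}
Fix $t\in T$ and a transversal $\Sigma\supset t-\pi(R)$. Every translate of $\Sigma$ contains exactly one point of $T+A$. Hence $\{g:T\cap(\Sigma+\pi(g))\ne\varnothing\}$ is a complement, and it contains $R$.
\end{proof}

Suppose first that $H=\Z h$. Then $h\notin H_1\cup H_2$, $\ell_1(h)=0$, and $\ell_2(h),\ell_3(h)$ are odd. By Lemma \ref{tetra} no complement contains $\{0,h\}$, contrary to Lemma \ref{indep}.

Otherwise $H=\ker\ell_1$ is generated by $s_1$ and $s_3-s_2$. Put $u=\bar\pi(s_1)$ and $u'=\bar\pi(s_3-s_2)$. In neither coordinate are both $u$ and $u'$ integers. The squares of
\[
X_g,\qquad X_g+u,\qquad X_{g-s_2},\qquad X_{g-s_2}+u'
\]
tile the plane, so they have a constant coordinate modulo $1$. Hence one of $X_g$ and $X_{g-s_2}$ is empty, for every $g$.

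Take a non-empty $X=X_g$. Then $X\cup(X+u)$ and $X\cup(X+u')$ are both square tilings, and their constant coordinates are different. So the squares of $X$ belong to a single grid. The sets $X+u$ and $X+u'$ both equal $\R^2\setminus X$, so they have the same jumps as $X$. In each coordinate one of $u,u'$ is not an integer, so $X$ has no jumps. Thus $X=\R^2$, which contradicts $X+u=\R^2\setminus X$.

\subsection{Case (O2)}
By Lemma \ref{tetra} and \eqref{special}, every complement meets every coset of $H$. So every $X_g$ is non-empty. In particular no $X_g$ is the whole plane, and jumps exist. For odd $r$, Lemma \ref{tetra} shows that the squares of the sets $X_{g-rs}$, $s\in S$, form a tiling $\mathcal T(g,r)$ of the plane.

\emph{We claim that if there is a $1$-jump, then there is a $2$-jump, and $[H:H_2]$ is finite and odd.} Let $U_y\ne U_y^1$. By Lemma \ref{tetra}, $U_y\setminus U_y^1$ contains a layer $C$ in some plane $\ell_j=m$. A group is not the union of two proper subgroups, so there is $h\in H\setminus H_1$ with $r=\ell_j(h)$ odd and positive.

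If $\ell_j(g)=m$, then $g-rS$ meets both $C$ and $C-h$. By \eqref{shift}, one of the four sets of $\mathcal T(g,r)$ has a $1$-jump at $y$, and another has a $1$-jump at $y+\bar\pi(h)$. These two points have incongruent first coordinates. If there were no $2$-jumps, both jumps would be seen on one horizontal line, which is impossible. This proves the first assertion.

It also follows that the second coordinate is constant modulo $1$ on $\mathcal T(g,r)$. Call its value $c(g)$. Translating by multiples of $h$, we see that $c(g)$ is defined whenever $\ell_j(g)\equiv m\pmod r$. For $s\in S$, the tilings $\mathcal T(g,r)$ and $\mathcal T(g+rs,r)$ share the non-empty set $X_g$. So $c$ is $rG$-periodic. By \eqref{shift}, $r\pi_2(H)\subset\Z$, which proves the claim.

The claim also holds with the indices exchanged. So $H_1\cap H_2$ has finite odd index in $H$. Fix $h_0\in H\setminus(H_1\cup H_2)$. Since the index is odd, there are $h\equiv h_0$ and $h'\equiv-h_0$ modulo $H_1\cap H_2$ with
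\[
\ell(h)\equiv(0,1,1),\qquad\ell(h')\equiv(1,0,1)\pmod2 .
\]
The set $R=\{0,h,h'\}$ satisfies the hypothesis of Lemma \ref{indep}, but no $\ell_j$ has constant parity on it. This contradicts Lemma \ref{tetra}, and completes the proofs of Proposition \ref{notile} and Theorem \ref{parallel}.\qed

\section{Non-parallel cubes}\label{S6}

An \emph{orientation} $o$ is a set of three orthogonal axes in $\R^3$. Two distinct orientations share at most one axis. Let $\Omega$ be as in Theorem \ref{rotated}, and let $A$ now denote the set of its $n$ centers. Let $\Omega_o$ be the union of its $n_o$ cubes of orientation $o$, and let $A_o$ be their centers. We consider only orientations that occur in $\Omega$.

\begin{lemma}\label{thirty}
Let $q,q'$ be non-parallel unit squares. Suppose that a tiling set of $q$ is the disjoint union of $E$ and $E_1$, each contained in a tiling set of $q'$. Then there are edge vectors $u$ of $q$ and $u'$ of $q'$, with $|\det(u,u')|=\frac12$, such that $E$ is a coset of $L=2\Z u+2\Z u'$ and $E_1=E+u$. The vectors $u,u'$ are determined by $L$ up to sign.
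\end{lemma}

\begin{proof}
The tiling set consists of rows $y+\Z u$, on parallel lines at unit spacing. Two translates of $q'$ that differ by $u$ overlap. So every row alternates between $E$ and $E_1$.

The set $E$ also lies on lines at unit spacing parallel to an edge $u'$ of $q'$. Thus $\det(2u,u')\in\Z$, and so $|\det(u,u')|=\frac12$. The two families of lines meet in a coset of $L$. This coset contains $E$, and it equals $E$ because both have spacing $2$ on each line of the first family. Finally, the edge vectors perpendicular to $u$ and to $u'$ do not lie in $\frac12L$, since $\sqrt3$ is irrational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rotated}]
\textbf{(3)$\Rightarrow$(1),(2).} Let $T=\{t\in\Gamma:\{\theta t_3\}<\frac12\}$. By (a) and (b), $D+T$ tiles the horizontal unit slabs centered at the integer heights $z$ with $\{\theta z\}<\frac12$, and $D'+T$ tiles the others.

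By (a), there is a $\Gamma$-periodic function $\phi$ such that $e(\theta x_3)=\phi(x)$ on $D$ and $e(\theta x_3)=-\phi(x)$ on $D'$. Both sets are fundamental domains of $\Gamma$. So $\Gamma^*+\{0,\theta e_3\}$ is orthogonal on $\Omega$, where $\Gamma^*$ is the dual lattice. It has density $4$, so it is a spectrum.

\smallskip
\textbf{(1)$\Rightarrow$(3).} Let $T$ be a tiling set, and put $f_o=\one_{\Omega_o+T}$, so that $\sum_of_o=1$. Let $u,v,w$ be the axes of $o$.

The derivative $\partial_u$ of the indicator of a cube is a combination of surface measures on facets. These facets are normal to $u$ if $u$ is an axis of the cube, and none is normal to $u$ otherwise. Hence $\sum_{o'\ni u}\partial_uf_{o'}=0$. For $o'\ni u$, the derivative $\partial_v\partial_uf_{o'}$ is a combination of length measures on edges. These edges are parallel to $w$ if $o'=o$, and none is parallel to $w$ otherwise. Hence $\partial_v\partial_uf_o=0$.

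So $f_o$ is a sum of three functions of one coordinate each. Since it takes exactly two values, it depends on just one coordinate. Thus each $\Omega_o+T$ is a union of slabs normal to an axis of $o$. Disjoint slabs are parallel, so we may take them all horizontal. No cube crosses the boundary of a slab, and almost every vertical line is tiled by unit intervals. So all heights of cubes are congruent modulo $1$, and we may assume $A,T\subset\R^2\times\Z$.

Write $a=(\bar a,a_3)$, and let $q_o$ be the horizontal unit square of orientation $o$. Put
\[
T_z=\{y\in\R^2:(y,z)\in T\},\qquad Y=\{z\in\Z:T_z\ne\varnothing\}.
\]
If the cubes at height $z$ have orientation $o$, then the sets $T_{z-a_3}+\bar a$, $a\in A_o$, partition a tiling set of $q_o$, and $T_{z-a_3}=\varnothing$ for $a\in A\setminus A_o$. In particular, each $T_z$ is contained in a tiling set of every $q_o$.

Lemma \ref{thirty} now excludes $n_o=1$. So there are two orientations $o,o'$, and we may assume $A_o=\{0,a\}$ and $n_{o'}\in\{2,3\}$. Put $h=a_3$. By the same lemma, $Y+h=Y$, and for $z\in Y$ the set $T_z$ is a coset of a lattice $L$ of density $\frac12$, with
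\begin{equation}\label{step}
T_{z-h}+\bar a=T_z+u .
\end{equation}
The lemma also gives the angle $30^\circ$. Comparing densities at each height, we find
\begin{equation}\label{two}
\sum_{p\in A}\one_Y(z-p_3)=2,\qquad z\in\Z .
\end{equation}

Suppose $n=5$. As in Lemma \ref{prime}, $Y$ is invariant under every $5p_3$, $p\in A$. So $\one_Y$ is periodic, and it is not constant by \eqref{two}. Let $\theta$ be a non-zero frequency of $\one_Y$. The five numbers $e(\theta p_3)$ are fifth roots of unity with sum zero, so they are distinct. This contradicts $e(\theta h)=1$.

Thus $n=4$. Write $A_{o'}=\{p,p+a'\}$, $b=p_3$ and $h'=a'_3$. By symmetry $Y+h'=Y$, and \eqref{two} gives $Y+b=\Z\setminus Y$. Any non-zero frequency of the periodic function $\one_Y$ satisfies (a).

Fix $z\in Y$. By \eqref{step} and its analogue for $o'$, the part of $T$ at heights $z+\Z h+\Z h'$ is invariant under the group generated by $L$, $a-u$ and $a'-u'$. This group therefore meets the horizontal plane exactly in $L$. So it is contained in a lattice of the form $\Gamma=L+\Z(y,1)$. Modulo $\Gamma$, the sets $D=\Omega_o$ and $D'=\Omega_{o'}$ are $2\times1\times1$ bricks with long edges $2u$ and $2u'$. Both bricks tile with $\Gamma$, which gives (b).

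\smallskip
\textbf{(2)$\Rightarrow$(3).} \emph{Step 1: separating the orientations.} We use the method of Greenfeld and Lev \cite{GL}, as in \cite[Section 3]{CFKL}. Every sequence of translates of a spectrum has a weakly convergent subsequence, and the limit is a spectrum \cite{GL}.

Let $\Lambda$ be a spectrum and $u$ a unit vector. Suppose that $\Phi_0,\Phi_1$ are continuous and that $\Phi_0+\Phi_1$ vanishes at the non-zero differences of $\Lambda$. Suppose also that $\Phi_1(\xi+tu)\to0$ as $t\to\infty$, locally uniformly in $\xi$, and that
\[
\Phi_0(\xi+tu)=\sum_je(\tau_jt)\phi_j(\xi)
\]
is a finite sum with continuous $\phi_j$. Choose $t_k$ such that $t_{k+1}-t_k\to\infty$, each $e(\tau_jt_k)$ converges, and $\Lambda-t_ku$ converges weakly to a spectrum $\Lambda'$. Every $\xi\in\Lambda'-\Lambda'$ is a limit of points $\xi_k$ with $\xi_k+(t_{k+1}-t_k)u\in\Lambda-\Lambda$. Hence $\Phi_0=0$ on $\Lambda'-\Lambda'$. This property persists under further weak limits of translates.

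The Fourier transform of a cube is $O(t^{-2})$ along any direction that is not one of its axes. Let $u,v$ be two axes of $o$. We apply the preceding paragraph along $u$ to $(\xi\cdot u)\widehat{\one_\Omega}(\xi)$, which discards the cubes without the axis $u$. We then multiply the remaining function by $\xi\cdot v$, and apply it again along $v$. After doing this for all $o,u,v$, we have a spectrum $\Lambda\ni0$ with
\[
(\xi\cdot u)(\xi\cdot v)\,\widehat{\one_{\Omega_o}}(\xi)=0,\qquad\xi\in\Lambda-\Lambda .
\]
So if $\xi\in\Lambda-\Lambda$ and $\widehat{\one_{\Omega_o}}(\xi)\ne0$, then $\xi$ lies on an axis of $o$.

For $o\ne o'$, Parseval's identity gives $\sum_\lambda\widehat{\one_{\Omega_o}}(\lambda)\overline{\widehat{\one_{\Omega_{o'}}}(\lambda)}=0$. The term $\lambda=0$ is positive, so another term is non-zero, and $o,o'$ share an axis $w$. A third orientation without the axis $w$ would share with $o$ and $o'$ two distinct axes perpendicular to $w$, so its remaining axis would be $w$ after all. Hence all orientations share one axis, which we make vertical. At a non-vertical $\xi\in\Lambda-\Lambda$, at most one term of the vanishing sum $\sum_o\widehat{\one_{\Omega_o}}(\xi)$ is non-zero. Therefore
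\begin{equation}\label{sep}
\widehat{\one_{\Omega_o}}(\xi)=0\quad\text{for all $o$ and all non-vertical }\xi\in\Lambda-\Lambda .
\end{equation}

\emph{Step 2: counting dimensions.} Fix a transversal $\Sigma_3$ of $\R$. For $y\in\R^2$ let $\Lambda_y=\Lambda\cap(\{y\}\times\Sigma_3)$ and $k(y)=|\Lambda_y|$. The vectors $v_\lambda=(e(\lambda\cdot a))_{a\in A}$, $\lambda\in\Lambda_y$, are orthogonal. Let $V_o(y)$ be the image of their span in $\C^{A_o}$. The orthogonal projection onto the span has all diagonal entries equal to $k(y)/n$. Taking the trace of its compression to $\C^{A_o}$, we get
\begin{equation}\label{dim}
\dim V_o(y)\ge k(y)\,n_o/n .
\end{equation}

Call a planar transversal in the coordinates of $o$ an \emph{$o$-transversal}. By \eqref{sep}, the spaces $V_o(y)$ are mutually orthogonal on an $o$-transversal. So $\sum k(y)\le n$ there. By Lemma \ref{count} the sum equals $n$, and hence \eqref{dim} is always an equality.

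If $k(y)=n$, then \eqref{four} gives $k(y+u)>0$ for an edge vector $u$ of $q_o$. This is impossible, because $y$ and $y+u$ lie in an $o'$-transversal for $o'\ne o$. So $k(y)<n$ for all $y$, while $n$ divides every $k(y)n_o$. The numbers $n_o$ therefore have a common factor. It follows that $n=4$, that there are two orientations with $n_o=n_{o'}=2$, and that $k(y)\in\{0,2\}$. Put $D=\Omega_o$ and $D'=\Omega_{o'}$. Write $A_o=\{0,a\}$ and $A_{o'}=\{p,p+a'\}$, with heights $h=a_3$, $h'=a_3'$ and $b=p_3$.

\emph{Step 3: conditions (a) and (b).} Let $\Lambda_y=\{(y,t),(y,t+\theta)\}$. The two corresponding vectors are orthogonal, and they are proportional on $A_o$ and on $A_{o'}$. So $\theta$ satisfies (a). Replace $t+\theta$ by $t+\theta+1$ in $\Sigma_3$. Then $k(y)$ is still $2$, so $\theta+1$ also satisfies (a). Hence $h,h',b\in\Z$.

Let $Y=\{y:k(y)=2\}$. Each $o$-transversal contains two points of $Y$, and their lines $V_o(y)$ are orthogonal. Selecting one line from each orthogonal pair in $\C^2$ splits $Y$ into two tiling sets of $q_o$. In the same way $Y$ splits into two tiling sets of $q_{o'}$. Let $E$ be the intersection of one part from each splitting. Lemma \ref{thirty}, applied to each of these two parts, gives $y,y+u,y+u'\in Y$ with $|\det(u,u')|=\frac12$.

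In the coordinates of $o$, we may write $u=(1,0)$ and $u'=(\pm\frac{\sqrt3}2,\pm\frac12)$. So $V_o(y+u')$ is orthogonal to both $V_o(y)$ and $V_o(y+u)$, and these two lines coincide. The symmetric statement holds for $o'$. Hence there are $\xi,\xi'\in\Lambda-\Lambda$, with horizontal parts $u,u'$, such that
\[
\xi\cdot a\equiv\xi'\cdot a'\equiv0,\qquad\xi'\cdot a\equiv\xi\cdot a'\equiv\tfrac12\pmod1 .
\]
The transform $\widehat{\one_D}$ vanishes at every non-zero point $m_1\xi+m_2\xi'+m_3e_3$ with $m_i\in\Z$. Indeed, for odd $m_2$ the terms of the two cubes cancel, and for even $m_2$ the point has a non-zero integer coordinate in the frame $o$. The same holds for $D'$. These points and the origin form a lattice $\Gamma^*$ of density $2$ that contains $e_3$. So $D$ and $D'$ tile with its dual $\Gamma\subset\R^2\times\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
A single cube is a spectral tile. Several parallel cubes are covered by Theorem \ref{parallel}, and non-parallel cubes in $\R^3$ by Theorem \ref{rotated}. Let $\Omega\subset\R^2$ consist of squares that are not all parallel. Then $\Omega\times[0,1]$ violates condition (3) of Theorem \ref{rotated}, because all its cubes have the same height. So $\Omega$ is neither spectral nor a tile.
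\end{proof}

\section{A spectral union of six cubes that does not tile}\label{S7}

The spectrum below comes from the Hadamard matrix of order six with which Kolountzakis and Matolcsi \cite{KM} obtained a spectral non-tile in $\Z_8^3$. The divisibility obstruction in that group does not survive in $\Z^3$, and they recover it by taking many copies of the set. We instead choose a single lift whose residues modulo $3$ prevent tiling. The method combines Tijdeman's dilation argument \cite{Ti} with a spectral measure, as in \cite{Bh}.

\begin{proof}[Proof of Theorem \ref{six}]
\emph{Spectrality.} Modulo $8$, the set $A$ is $\{0,1\}^3$ without $(0,0,0)$ and $(1,1,1)$. Let $\Lambda_0$ consist of the cyclic permutations of $(0,6,1)$ and of $(2,4,5)$. Up to sign and cyclic permutation, its non-zero differences $x$ modulo $8$ are listed below, with the six values of $x\cdot a$, $a\in A$.
\[
\begin{array}{c|c}
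x& x_1,\ x_2,\ x_3,\ x_1+x_2,\ x_1+x_3,\ x_2+x_3\\ \hline
(1,2,5)&1,\ 2,\ 5,\ 3,\ 6,\ 7\\
(2,1,5)&2,\ 1,\ 5,\ 3,\ 7,\ 6\\
(2,6,4)&2,\ 6,\ 4,\ 0,\ 6,\ 2\\
(4,7,1)&4,\ 7,\ 1,\ 3,\ 5,\ 0\\
(5,4,3)&5,\ 4,\ 3,\ 1,\ 0,\ 7
\end{array}
\]
Each row splits into three pairs that differ by $4$. So $\frac18\Lambda_0+\Z^3$ is orthogonal on $A+Q$. It has density $6$, so it is a spectrum.

\emph{Non-tiling.} Suppose that $A+Q$ has a tiling set $T$. Then $B=(T+Q)\cap\Z^3$ satisfies $\one_B*\delta_A=1$. For a prime $p$,
\begin{equation}\label{frob}
\one_B*\delta_{pA}\equiv\one_B*\delta_A^{*p}=6^{p-1}\pmod p .
\end{equation}
If $p\ge5$, the left side is therefore at least $1$. Its convolution with $\delta_A$ equals $6$, so it is identically $1$. Iterating, we get $\one_B*\delta_{rA}=1$ for every positive $r$ prime to $6$.

Let $f=\one_B-\frac16$ and $m(\theta)=\sum_{a\in A}e(\theta\cdot a)$. Take means along a sequence of large cubes for which all autocorrelations of $f$ converge. By Herglotz's theorem, there is a positive measure $\sigma$ on $(\R/\Z)^3$ such that
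\[
\operatorname{mean}|f*\delta_{rA}|^2=\int|m(r\theta)|^2\,d\sigma(\theta),\qquad r\ge1 .
\]
So $m(r\theta)=0$ on $\supp\sigma$ for every positive $r$ prime to $6$. On the other hand, \eqref{frob} with $p=3$ gives $|f*\delta_{3A}|\ge1$ everywhere. Hence there is $\theta$ with
\[
m((6k+1)\theta)=0\quad(k\ge0),\qquad m(3\theta)\ne0 .
\]

Group the points $a\in A$ by the value of $e(6\theta\cdot a)$. By the first condition and the Vandermonde determinant, the numbers $e(\theta\cdot a)$ have sum zero on each class. On a class they are sixth roots of unity times a constant. A vanishing sum of sixth roots of unity splits into antipodal pairs and equilateral triangles. So the six numbers form three pairs or two triangles. Three pairs would give $m(3\theta)=0$, so $A$ splits into two triples that give triangles.

Put $w=3\theta$. Then $w\cdot a\in\R/\Z$ is constant on each triple. Let $\delta$ be the difference of the two constants. The set $A$ consists of the pairs
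\[
\{9e_3,\,9e_3+e_1\},\qquad\{9e_1,\,9e_1+e_2\},\qquad\{9e_2,\,9e_2+e_3\},
\]
so $w_1,w_2,w_3\in\{0,\pm\delta\}$. Two distinct points $9e_i,9e_j$ lie in the same triple, and therefore
\begin{equation}\label{third}
3(w_i-w_j)=\theta\cdot(9e_i-9e_j)=\pm\tfrac13 .
\end{equation}
Let $9e_k$ be the remaining such point. If it lies in the same triple, then the three partners form the other triple. So $w_1=w_2=w_3$, contrary to \eqref{third}. If it lies in the other triple, then $\pm\delta=9(w_i-w_k)\in9\Z\delta$. So $\delta$ has finite order prime to $3$, and so does $3(w_i-w_j)$. This again contradicts \eqref{third}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{grid}]
Theorem \ref{parallel} gives the lower bound. The product of the set in Theorem \ref{six} with $[0,1)^{d-3}$ is spectral. It is not a tile, because a generic three-dimensional section of a tiling would be a tiling by the first factor.
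\end{proof}

\end{document}
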